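\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\one}{\mathbf 1}
\newcommand{\qf}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vcd}{vcd}

\begin{document}

\title[The Kneser--Tits problem for $E_8$]{The Kneser--Tits problem for $E_8$ in virtual cohomological dimension two}
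\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that over a field of characteristic zero and virtual cohomological dimension at most two, such as the function field of a real surface, every group of type $E_7$ with trivial Tits algebras is isotropic. It follows that every isotropic group of type $E_8$ over such a field has relative rank at least two, has trivial Whitehead group and is retract rational. We also classify both families of groups by the clopen subsets of the space of orderings.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{section introduction}

The special linear group of a field is generated by elementary matrices. The Kneser--Tits problem asks for which other groups the analogous statement holds. Let $G$ be an isotropic, simply connected, absolutely almost simple group over a field $k$, and let $G(k)^+$ be the subgroup generated by the $k$-points of the unipotent radicals of its parabolic subgroups. The question is whether the \emph{Whitehead group} $W(k,G)=G(k)/G(k)^+$ is trivial. Platonov showed that it need not be, so the answer depends on the type of $G$ and on the arithmetic of $k$; see \cite{Gille-KT} for a survey. It is positive over global fields \cite[Th\'eor\`eme 1.3]{Gille-KT}. It is also positive over fields of cohomological dimension at most $2$, by work of Gille that was recently completed by \v{C}esnavi\v{c}ius \cite{Cesnavicius}.

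We will be concerned with groups of type $E_8$. If the relative rank is at least $2$, the Whitehead group is trivial over every field. The two difficult Tits indices were treated by Parimala, Tignol and Weiss \cite{PTW} ($E_{8,2}^{66}$), and by Alsaody, Chernousov and Pianzola \cite{ACP} and Thakur \cite{Thakur} ($E_{8,2}^{78}$). These theorems leave the indices $E_{8,1}^{91}$ and $E_{8,1}^{133}$ of relative rank $1$. The anisotropic kernel of the latter is a group of type $E_7$ with trivial Tits algebras. The existence of such a kernel was left undecided in Tits' tables \cite{Tits-classification}, and Tits later constructed one over $\Q_p(t)$, a field of cohomological dimension $3$ \cite{Tits-strongly-inner}.

Recall that a field $k$ of characteristic $0$ has \emph{virtual cohomological dimension} at most $2$, written $\vcd(k)\le 2$, if $k(\sqrt{-1})$ has cohomological dimension at most $2$. Number fields, function fields of real surfaces and $\R((x,y))$ are examples. Our main result solves the Kneser--Tits problem in type $E_8$ over all these fields.

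\begin{theorem}[Theorem \ref{theorem E8} and Corollary \ref{cor simple}]
\label{theorem intro main}
Let $k$ be a field of characteristic $0$ with $\vcd(k)\le 2$ and let $G$ be an isotropic group of type $E_8$ over $k$. Then $G$ has relative rank at least $2$, and $W(F,G)=1$ for every field extension $F/k$. In particular, $G(k)$ is a simple group and $G$ is retract rational.
\end{theorem}

\begin{remark}
By Tits' example, the assertion on the rank is false in dimension $3$. Relative rank $2$ does occur over $\R(x,y)$, although an isotropic group of type $E_8$ has rank at least $4$ over each real closure (Remark \ref{remark example}). Thus Theorem \ref{theorem intro main} does not come from a local-global principle for Tits indices with respect to orderings. We make no claim about the Whitehead groups of the rank one forms over the fields where they exist.
\end{remark}

Theorem \ref{theorem intro main} is deduced from the following statement in type $E_7$.

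\begin{theorem}[Theorem \ref{theorem E7} and Corollary \ref{cor classification E7}]
\label{theorem intro E7}
Let $k$ be a field of characteristic $0$ with $\vcd(k)\le2$. Every simply connected group of type $E_7$ over $k$ with trivial Tits algebras is isotropic. Sending such a group to the set of orderings at which it is not split gives a bijection from the set of isomorphism classes of these groups to the set of clopen subsets of the space of orderings of $k$.
\end{theorem}

For fields without orderings, this is the case of Serre's conjecture II proved by Gille \cite{Gille-cd2} and Chernousov \cite{Chernousov}, on which we rely. Chernousov also proved the Hasse principle for the split group, which identifies the groups corresponding to the empty set. Isotropy criteria in terms of the Rost invariant, obtained by motivic methods, can be found in \cite{GHZ}; we do not use them.

The proof of Theorem \ref{theorem intro E7} has two ingredients. The first is a description of the groups in question by $8$-dimensional quadratic forms, together with two operations on the form that do not change the group (Proposition \ref{prop moves}). They come from the Hasse principle of Bayer-Fluckiger and Parimala \cite{BP-Hasse}, applied to subgroups of type $A_7$ and $D_6$. Describing a group split by a quadratic extension through structure constants goes back to Weisfeiler \cite{Weisfeiler}, and changing those constants inside classical subgroups is a method of Chernousov \cite{Chernousov-E8,Chernousov}. Over a number field one could now prescribe the signs of the constants at will. Over $\R(x,y)$ this is impossible, because the signs of a function at different orderings satisfy relations. The second ingredient, the isotropy theorem for spaces of orderings \cite{Becker-Broecker,Marshall}, lets us prescribe the signature of a $6$-dimensional form instead. This is enough to correct the signature of the original form on one basic set at a time without undoing the earlier corrections.

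\subsection*{Notations and conventions}
Throughout, $k$ is a field of characteristic $0$ with $\vcd(k)\le 2$, and $X$ is its space of orderings. If $X$ is empty, then $k$ has cohomological dimension at most $2$ by a theorem of Serre. \emph{In Sections \ref{section forms} and \ref{section groups} we assume that $X$ is not empty.} We then put $K=k(\sqrt{-1})$ and write $\sigma$ for the nontrivial automorphism of $K/k$. The real closure of $k$ at $P\in X$ is denoted by $k_P$.

A subset of $X$ is \emph{basic} if it is of the form
\[
H(c_1,\dots,c_m)=\{P\in X : c_1,\dots,c_m \text{ are positive at } P\},\qquad c_i\in k^\times .
\]
Every clopen subset of $X$ is a finite disjoint union of basic sets. We write $\one_C$ for the characteristic function of $C\subset X$. Quadratic forms are nondegenerate, and $\sgn q\colon X\to\Z$ is the signature of $q$.

The following two theorems will be used repeatedly.
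\begin{enumerate}[label=(\Alph*)]
\item\label{fact Serre} If $F$ is a perfect field of cohomological dimension at most $2$ and $G$ is a split, simply connected, almost simple group not of type $E_8$, then $H^1(F,G)=1$ \cite{BP-Serre,Gille-cd2,Chernousov}.
\item\label{fact Hasse} If $G$ is a simply connected, absolutely almost simple $k$-group of classical, non-trialitarian type, then the map $H^1(k,G)\to\prod_{P\in X}H^1(k_P,G)$ has trivial kernel \cite{BP-Hasse}.
\end{enumerate}

\section{Quadratic forms with prescribed signature}
\label{section forms}

In this section, we determine when a function on $X$ is the signature of a form of a given dimension. The statements belong to the reduced theory of quadratic forms in stability index $2$, due to Br\"ocker and Marshall. We derive them in the form that we need.

\begin{lemma}
\label{lemma stability}
Every basic set is of the form $H(a,b)$. Every continuous function $X\to 4\Z$ is the signature of a form of even dimension.
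\end{lemma}
\begin{proof}
By \ref{fact Serre} for $G_2$, the form $\pi=\qf{1,c_1}\otimes\qf{1,c_2}\otimes\qf{1,c_3}$ is hyperbolic over $K$. If $\pi$ is isotropic over $k$, then $H(c_1,c_2,c_3)=\emptyset=H(-1,-1)$. Otherwise $\pi\simeq\qf{1,1}\otimes\qf{1,a}\otimes\qf{1,b}$ for some $a,b\in k^\times$ (see \cite[Chapter X, \S4]{Lam}), and comparing signatures gives $H(c_1,c_2,c_3)=H(a,b)$. The first assertion follows by induction. The second follows from the first, since $\qf{1,a}\otimes\qf{1,b}$ has signature $4\cdot\one_{H(a,b)}$.
\end{proof}

We write $q\equiv q'$ if the two forms have the same dimension and the same signature. We call $q$ \emph{minimal} if no form of smaller dimension has the same signature. These are the notions of isometry and anisotropy for forms over the space of orderings $X$, whose entries are the \emph{sign functions} $X\to\{\pm1\}$ of elements of $k^\times$. They make sense over any space of orderings. We recall three facts from \cite[\S2.2, \S4.2, \S4.3]{Marshall}.
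\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} If $q$ and $q'$ have positive dimension and $q\perp -q'$ is not minimal, then $q\equiv\qf{c}\perp q_1$ and $q'\equiv\qf{c}\perp q_1'$ for some $c\in k^\times$ and some forms $q_1,q_1'$.
\item\label{M2} A minimal form remains minimal on some finite subspace of $X$.
\item\label{M3} A finite space of orderings $Y$ with more than one point is a direct sum or a group extension. In the first case, $Y$ is the disjoint union of two proper subspaces, on which sign functions can be chosen independently. In the second case, $Y=Y'\times\{\pm1\}$ for a space of orderings $Y'$, and the sign functions on $Y$ are the functions $a$ and $at$, where $a$ is a sign function on $Y'$ and $t$ is the second projection.
\end{enumerate}

\begin{definition}
A \emph{fan} will mean a quadruple $\mathcal F=(P_1,P_2,P_3,P_4)$ of orderings, not necessarily distinct, such that each element of $k^\times$ is negative at an even number of its entries. Let $s\colon X\to\Z$ be a function and put $s_i=s(P_i)$. Write
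\[
(s_1,s_2,s_3,s_4)=m_0(1,1,1,1)+m_1(1,1,-1,-1)+m_2(1,-1,1,-1)+m_3(1,-1,-1,1)
\]
with $m_j=m_j(s)\in\Q$, and set $\|s\|_{\mathcal F}=\sum_j|m_j|$.
\end{definition}

This seminorm does not depend on the order of the entries of $\mathcal F$. Explicitly,
\begin{equation}
\label{eqn norm}
\|s\|_{\mathcal F}=\tfrac12\max\bigl(|s_1+s_2|,|s_3+s_4|\bigr)+\tfrac12\max\bigl(|s_1-s_2|,|s_3-s_4|\bigr).
\end{equation}
Bounding each maximum by a sum, we get
\begin{equation}
\label{eqn bound}
\|s\|_{\mathcal F}\le\max(|s_1|,|s_2|)+\max(|s_3|,|s_4|).
\end{equation}
Up to sign, a sign function restricts on $\mathcal F$ to one of the four vectors in the definition. Hence $\|\sgn q\|_{\mathcal F}\le\dim q$ for every form $q$.

\begin{proposition}
\label{prop fans}
If $q$ is minimal, there is a fan $\mathcal F$ with $\|\sgn q\|_{\mathcal F}=\dim q$. Consequently, if $s$ is the signature of a form of even dimension and $\|s\|_{\mathcal F}\le 6$ for all fans $\mathcal F$, then $s$ is the signature of a form of dimension $6$.
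\end{proposition}
\begin{proof}
By \ref{M2}, we may choose a finite subspace $Y$ of least cardinality on which $q$ is minimal. It is not a direct sum, because forms of dimension $\dim q-2$ on the two summands could be combined entry by entry. If $Y=\{P\}$, then $q$ is definite at $P$ and we take $\mathcal F=(P,P,P,P)$. By \ref{M3}, we are left with the case $Y=Y'\times\{\pm1\}$.

We claim that every function $Y'\to\{\pm1\}$ is a sign function. Let $y\in Y'$. The point $(y,1)$ is cut out in $Y$ by a basic set, so by Lemma \ref{lemma stability} it equals $H(a,b)\cap Y$ for some $a,b$. At least one of $a|_Y$ and $b|_Y$ involves $t$, say the first. After replacing $b$ by $ab$ if necessary, $b|_Y$ is a sign function on $Y'$. Then $H(a,b)\cap Y$ has exactly one point above each point of $Y'$ where $b$ is positive. Therefore $-b$ is negative at $y$ and nowhere else on $Y'$. Products of such functions give the claim.

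Write $q|_Y=q_0\perp tq_1$, where $q_0$ and $q_1$ are forms over $Y'$. Both are minimal. By the claim, a form that is indefinite at every point of $Y'$ is not minimal. Thus there are $y_0,y_1\in Y'$ with $|\sgn q_i(y_i)|=\dim q_i$. The quadruple $\mathcal F=((y_0,1),(y_0,-1),(y_1,1),(y_1,-1))$ is a fan, and for $s=\sgn q$ we have $|s_1+s_2|=2\dim q_0$ and $|s_3-s_4|=2\dim q_1$. Now \eqref{eqn norm} gives $\|s\|_{\mathcal F}\ge\dim q$, as required.

For the second assertion, take a minimal form with signature $s$. Its dimension is even and at most $6$, and we add hyperbolic planes.
\end{proof}

\begin{lemma}
\label{lemma positive value}
Let $B$ be a basic set and let $q$ be a form of positive dimension whose signature is positive on $B$. Then $q\equiv\qf{c}\perp q_1$ for some form $q_1$ and some $c\in k^\times$ that is positive on $B$.
\end{lemma}
\begin{proof}
Write $B=H(a,b)$ and put $\pi=\qf{1,a}\otimes\qf{1,b}$. Let $s=\sgn q$ and $s'=\sgn\pi=4\cdot\one_B$. Suppose that $q\perp-\pi$ is minimal. By Proposition \ref{prop fans}, there is a fan $\mathcal F$ with
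\[
\|s-s'\|_{\mathcal F}=\dim q+4\ge\|s\|_{\mathcal F}+\|s'\|_{\mathcal F}.
\]
It follows that $s'$ does not vanish identically on $\mathcal F$, and that $m_j(s)m_j(s')\le0$ for all $j$. The first property gives $\sum_i s_is'_i>0$, while the second gives $\sum_i s_is_i'=4\sum_j m_j(s)m_j(s')\le0$. This contradiction shows that \ref{M1} applies to $q$ and $\pi$. The resulting element $c$ is positive on $B$, because $\pi$ is positive definite there.
\end{proof}

\begin{remark}
\label{remark determinant}
Let $q$ and $q'$ be diagonal forms of the same dimension whose signatures are congruent modulo $4$. Then $\det q\cdot\det q'$ is totally positive. Multiplying any one entry of $q'$ by this element, we can make the two determinants equal modulo squares without changing the sign of any entry.
\end{remark}

\section{Groups of type \texorpdfstring{$E_7$}{E7} and forms of dimension eight}
\label{section groups}

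In this section, we attach a group of type $E_7$ to a diagonal form of dimension $8$ with square determinant, and give sufficient conditions for two forms to yield the same group.

\subsection{Groups split by a quadratic extension}

We begin with a standard observation.

\begin{lemma}
\label{lemma torus}
Let $G$ be a semisimple $k$-group of inner type that is split by $K$. Then $G$ has a maximal torus, split by $K$, on whose characters $\sigma$ acts as the longest element $w_0$ of the Weyl group. In particular, $G$ is isotropic if $w_0\ne-1$.
\end{lemma}
\begin{proof}
The Weil restriction to $k$ of the variety of Borel subgroups of $G_K$ is rational. Hence there is a Borel subgroup $B\subset G_K$ opposite to $\sigma B$. The torus $B\cap\sigma B$ is defined over $k$. The action of $\sigma$ on its characters lies in the Weyl group and takes positive roots to negative ones, so it is $w_0$. An involution other than $-1$ has a nonzero fixed vector, which proves the last assertion.
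\end{proof}

We use the following model of the root system $\Phi$ of type $E_7$. For $y\in\Z^8$, put $|y|=\sum y_i$. Let
\[
\Gamma=\Z^8/\Z(1,\dots,1),\qquad \Lambda=\{y\in\Gamma: 4\text{ divides }|y|\},\qquad (y,y')=\sum y_iy_i'-\tfrac18|y||y'|.
\]
Then $\Lambda$ is the root lattice, which we identify with the coroot lattice. The roots are the $56$ vectors $e_i-e_j$ and the $70$ vectors $e_S=\sum_{i\in S}e_i$, where $S$ has four elements. The weights of the $56$-dimensional representation $V$ are the vectors $\pm(e_i+e_j)$, $i\neq j$. We put $\omega=e_1+e_2$.

Fix a Chevalley basis $(x_\alpha)$ of the split Lie algebra of type $E_7$ over $K$, normalized so that $x_\alpha\mapsto-x_{-\alpha}$ defines an automorphism. For a homomorphism $\varepsilon\colon\Lambda\to k^\times$, the formula
\[
x_\alpha\longmapsto-\varepsilon(\alpha)\,x_{-\alpha}
\]
defines a $\sigma$-semilinear automorphism of order $2$. It determines a simply connected $k$-group $G_\varepsilon$ with a maximal torus $T$, on whose characters $\sigma$ acts by $-1$. The subgroup of type $A_1$ attached to $\pm\alpha$ is defined over $k$. It is the special unitary group of the hermitian form $\qf{1,\varepsilon(\alpha)}$ for $K/k$, that is,
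\begin{equation}
\label{eqn rank one}
G_{\varepsilon,\alpha}\simeq\mathrm{SL}_1(Q_\alpha),\qquad Q_\alpha=(-1,-\varepsilon(\alpha)).
\end{equation}
Rescaling the $x_\alpha$ by a homomorphism $\eta\colon\Lambda\to K^\times$ multiplies $\varepsilon$ by $N_{K/k}\circ\eta$. Thus the isomorphism class of $G_\varepsilon$ depends only on $\varepsilon$ modulo norms from $K$, and in particular only on $\varepsilon$ modulo squares.

\begin{definition}
A tuple $a=(a_1,\dots,a_8)\in(k^\times)^8$ is \emph{admissible} if $a_1\cdots a_8$ is a square. In this case, we define a homomorphism $\varepsilon_a\colon\Lambda\to k^\times/k^{\times2}$ by
\[
\varepsilon_a(y)=(-1)^{|y|/4}\prod_i a_i^{y_i}.
\]
We write $G(a)$ for the corresponding group, and $\sgn a$ for the signature of $\qf{a_1,\dots,a_8}$. This signature takes values in $\{0,\pm4,\pm8\}$.
\end{definition}

On the roots, we have
\begin{equation}
\label{eqn roots}
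\varepsilon_a(e_i-e_j)=a_ia_j,\qquad \varepsilon_a(e_S)=-\prod_{i\in S}a_i .
\end{equation}

\begin{proposition}
\label{prop shape}
The simply connected $k$-groups of type $E_7$ with trivial Tits algebras are exactly the groups $G(a)$ with $a$ admissible.
\end{proposition}
\begin{proof}
We first compute the Tits algebra of $V$ for $G_\varepsilon$. The roots $\beta_1=e_{\{1,2,3,4\}}$, $\beta_2=e_{\{1,2,5,6\}}$ and $\beta_3=e_{\{1,2,7,8\}}$ are mutually orthogonal, and their sum is $2\omega$. The only weight of $V$ having scalar product $1$ with all three is $\omega$. Hence the tensor product of the three standard representations of the groups $G_{\varepsilon,\beta_j}$ occurs in $V$ with multiplicity one. The projector onto it is defined over $k$. It follows that the Tits algebra is Brauer equivalent to $Q_{\beta_1}\otimes Q_{\beta_2}\otimes Q_{\beta_3}$, and so to $(-1,-\varepsilon(2\omega))$. As $\varepsilon_a(2\omega)=-1$, the groups $G(a)$ have trivial Tits algebras.

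Conversely, let $G$ have trivial Tits algebras. It is a twist of the split simply connected group by a torsor under that group, so it splits over $K$ by \ref{fact Serre}. By Lemma \ref{lemma torus}, it has a maximal torus on whose characters $\sigma$ acts by $-1$. In a Chevalley basis for this torus, $\sigma(x_\alpha)=-\varepsilon(\alpha)x_{-\alpha}$ for a homomorphism $\varepsilon\colon\Lambda\to K^\times$. The relation $\sigma^2=1$ forces $\varepsilon$ to take values in $k^\times$. Thus $G\simeq G_\varepsilon$, and $-\varepsilon(2\omega)$ is a norm from $K$. Since $2\omega\notin2\Lambda$, we may change $\varepsilon$ by norms so that $\varepsilon(2\omega)=-1$ modulo squares. The homomorphism $y\mapsto(-1)^{|y|/4}\varepsilon(y)$ from $\Lambda$ to $k^\times/k^{\times2}$ is then trivial on $\Lambda\cap2\Gamma=2\Lambda+\Z\cdot2\omega$. It therefore extends to $\Gamma$, and the images of $e_1,\dots,e_8$ give the required tuple.
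\end{proof}

\subsection{Twisting inside classical subgroups}

The next result is the only place where \ref{fact Hasse} is used. The computation at a real closure is an instance of the description of real Galois cohomology by sign changes along roots (compare \cite{Borovoi-Evenor}).

\begin{proposition}
\label{prop moves}
Let $a$ and $a'$ be admissible. Then $G(a)\simeq G(a')$ in each of the following cases:
\begin{enumerate}[label=$(\arabic*)$]
\item $\sgn a=\sgn a'$;
\item $a_7a_8$ and $a_7'a_8'$ have the same square class $d$, the signatures of $a$ and $a'$ are equal on $H(-d)$, and they are congruent modulo $8$ on $H(d)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Define a direct summand $M$ of $\Z^8$ by
\[
M=\{y:|y|=0\}\ \text{ in case (1)},\qquad M=\{y: y_7=y_8,\ y_1+\dots+y_6=2y_7\}\ \text{ in case (2)}.
\]
It maps isomorphically onto the sublattice of $\Lambda$ spanned by a closed subsystem $\Psi\subset\Phi$. In case (1), $\Psi$ consists of the roots $e_i-e_j$ and has type $A_7$. In case (2), it consists of the roots $e_i-e_j$ and $\pm e_{\{i,j,7,8\}}$ with $i,j\le6$, and has type $D_6$. Let $G_\Psi$ be the simply connected cover of the corresponding subgroup of $G(a)$. It is defined over $k$, and it has a maximal torus $T_\Psi$ with $T_\Psi(K)=M\otimes K^\times$.

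The image of $M$ in $\F_2^8$ is given by $\sum y_i=0$ in case (1), and by $\sum y_i=0$ and $y_7=y_8$ in case (2). By the hypotheses, there is thus an element $u\in M\otimes k^\times\subset(k^\times)^8$ with $a'=au$ modulo squares. Since $\sigma(u)=u^{-1}$, it defines a cocycle for $K/k$ with values in $T_\Psi$. Twisting by this cocycle multiplies $\varepsilon_a(y)$ by $y(u)^{\pm1}$. For $y\in\Lambda$ and $m\in M$, the integer $\frac18|y||m|$ is even, so $y(u)=\prod u_i^{y_i}$ modulo squares. The twist of $G(a)$ by $u$ is therefore $G(a')$. In view of \ref{fact Hasse}, it suffices to show that $u$ is trivial in $H^1(k_P,G_\Psi)$ for each $P\in X$.

Fix $P$. Over $k_P$, we may replace $a$, $a'$ and $u$ by their vectors of signs. Let $v\in M\otimes\{\pm1\}$, and let $\alpha\in\Psi$ satisfy $\varepsilon_{av}(\alpha)=-1$. By \eqref{eqn rank one}, the cocycle $\alpha\otimes(-1)$ lies in a subgroup $\mathrm{SL}_2$ of the twist of $G_\Psi$ by $v$. It is thus a coboundary in that twist, so $v$ and $v\cdot(\alpha\otimes(-1))$ have the same class in $H^1(k_P,G_\Psi)$. By \eqref{eqn roots}, it remains to pass from the signs of $a$ to those of $a'$ by the following operations:
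\begin{enumerate}[label=(\roman*)]
\item exchange two opposite signs, in any positions in case (1), and among the first six positions in case (2);
\item in case (2), reverse the signs in positions $i,j,7,8$, provided that their product is positive.
\end{enumerate}
In case (1), the two vectors have the same number of negative entries, and (i) suffices.

In case (2), let $n$ be the number of negative signs among the first six. Suppose that $d$ is negative at $P$. Then $n$ is odd, and it is the same for $a$ and $a'$. In particular, there are opposite signs in some positions $i,j\le6$. Applying (ii) and then (i) to these positions exchanges the last two signs and nothing else. Together with (i), this takes $a$ to $a'$.

Suppose finally that $d$ is positive at $P$. Then $n$ is even and the last two signs have a common value. Up to (i), a vector is determined by $n$ and this value. Operation (ii) changes $n$ by $2$ and reverses the common value, so it links the members of each of the chains
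\[
(0,+),\ (2,-),\ (4,+),\ (6,-)\qquad\text{and}\qquad(0,-),\ (2,+),\ (4,-),\ (6,+).
\]
The signatures are $8,0,0,-8$ along the first chain and $4,4,-4,-4$ along the second. By hypothesis, $a$ and $a'$ lie in the same chain.
\end{proof}

\section{Isotropy of groups of type \texorpdfstring{$E_7$}{E7} with trivial Tits algebras}
\label{section E7}

The aim of this section is to bring an admissible tuple to a normal form from which isotropy can be read off. For an admissible $a$, we put
\[
C(a)=\{P\in X:\sgn a(P)=\pm4\}.
\]
The key step replaces the signature by $4\cdot\one_{C(a)}$ wherever $a_7a_8$ is positive, and leaves it unchanged elsewhere.

\begin{lemma}
\label{lemma step}
Assume that $X$ is not empty. Let $a$ be admissible, and put $d=a_7a_8$ and $C=C(a)$. There is an admissible $a'$ such that $G(a')\simeq G(a)$ and
\[
\sgn a'=\begin{cases}4\cdot\one_C&\text{on }H(d),\\ \sgn a&\text{on }H(-d).\end{cases}
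\]
In particular, $C(a')=C$.
\end{lemma}
\begin{proof}
The form $q=\qf{a_1,\dots,a_6}$ has determinant $d$. Its signature therefore takes values in $\{\pm2,\pm6\}$ on $H(d)$ and in $\{0,\pm4\}$ on $H(-d)$. Define
\[
s=\begin{cases}4\cdot\one_C-2&\text{on }H(d),\\ \sgn q&\text{on }H(-d).\end{cases}
\]
The function $s-\sgn q$ is continuous with values in $4\Z$. By Lemma \ref{lemma stability}, $s$ is the signature of a form of even dimension.

Let $\mathcal F$ be a fan. If all its entries lie in $H(-d)$, then $\|s\|_{\mathcal F}=\|\sgn q\|_{\mathcal F}\le6$. Otherwise at least two entries lie in $H(d)$, and we may take them to be $P_3$ and $P_4$. Since $|s|=2$ on $H(d)$ and $|s|\le4$ everywhere, \eqref{eqn bound} gives $\|s\|_{\mathcal F}\le4+2$. By Proposition \ref{prop fans}, $s$ is the signature of a form $\qf{b_1,\dots,b_6}$. By Remark \ref{remark determinant}, we may assume that its determinant is $d$.

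The tuple $a'=(b_1,\dots,b_6,1,d)$ is admissible and has the stated signature. As $\sgn a\equiv4\cdot\one_C\pmod 8$, Proposition \ref{prop moves}(2) shows that $G(a')\simeq G(a)$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}
\label{theorem E7}
Let $G$ be a simply connected group of type $E_7$ over $k$ with trivial Tits algebras. Then $G$ is isotropic. If $X$ is not empty, then $G\simeq G(a)$ for an admissible $a$ with $(a_7,a_8)=(1,-1)$ and $\sgn a=4\cdot\one_C$, where $C$ is a clopen subset of $X$.
\end{theorem}
\begin{proof}
If $X$ is empty, then $G$ is split by \ref{fact Serre}. Otherwise, write $G\simeq G(a)$ using Proposition \ref{prop shape}, and put $C=C(a)$. Let
\[
\Delta(a)=\{P\in X:\sgn a(P)\in\{-8,-4,8\}\}
\]
be the set on which $\sgn a$ differs from $4\cdot\one_C$. It is a union of finitely many basic sets $B_1,\dots,B_r$, on each of which $\sgn a$ is constant; for instance, one may use sets of the form $H(\pm a_1,\dots,\pm a_8)$. We show by induction on $r$ that $a$ can be changed, without changing $G(a)$ or $C(a)$, so that $\Delta(a)$ becomes empty.

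Suppose that $r\ge1$. Choose $\eta=\pm1$ such that $\eta\sgn a\ge4$ on $B_r$. Two applications of Lemma \ref{lemma positive value} to $\eta\qf{a_1,\dots,a_8}$ give
\[
\qf{a_1,\dots,a_8}\equiv\qf{b_1,\dots,b_8}
\]
with $\eta b_7$ and $\eta b_8$ positive on $B_r$. By Remark \ref{remark determinant}, we may take $b$ to be admissible. Then $G(b)\simeq G(a)$ by Proposition \ref{prop moves}(1). The element $d=b_7b_8$ is positive on $B_r$. Applying Lemma \ref{lemma step} to $b$, we obtain a tuple $a'$ with $G(a')\simeq G$, with $C(a')=C$, and with
\[
\Delta(a')=\Delta(a)\cap H(-d)=\bigcup_{j<r}\bigl(B_j\cap H(-d)\bigr).
\]
The $r-1$ sets on the right are basic. On each of them, $\sgn a'$ equals $\sgn a$ and so is constant. This completes the induction.

We may thus assume that $\sgn a=4\cdot\one_C$. By \eqref{eqn norm}, the number $\|4\cdot\one_C\|_{\mathcal F}$ equals $0,4,4,6,4$ according as $0,1,2,3,4$ entries of the fan $\mathcal F$ lie in $C$. By Proposition \ref{prop fans} and Remark \ref{remark determinant}, there is an admissible tuple $(b_1,\dots,b_6,1,-1)$ with signature $4\cdot\one_C$. By Proposition \ref{prop moves}(1), we may replace $a$ by this tuple. Then $\varepsilon_a(e_7-e_8)=-1$, and \eqref{eqn rank one} shows that $G$ contains $\mathrm{SL}_2$.
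\end{proof}

For a semisimple $k$-group $G$, let $C_G$ be the set of orderings $P$ such that $G$ is not split over $k_P$.

\begin{corollary}
\label{cor classification E7}
The map $G\mapsto C_G$ is a bijection from the set of isomorphism classes of simply connected $k$-groups of type $E_7$ with trivial Tits algebras to the set of clopen subsets of $X$.
\end{corollary}
\begin{proof}
We may assume that $X$ is not empty. For every clopen $C$, Lemma \ref{lemma stability} and the last paragraph of the preceding proof provide an admissible $a$ with $\sgn a=4\cdot\one_C$. The group $G(a)$ depends only on $C$, by Proposition \ref{prop moves}(1), and every group in question arises in this way, by Theorem \ref{theorem E7}. It remains to check that $C_{G(a)}=C$.

Over a real closed field, the positive index of the Killing form of $G(a)$ is the number of roots $\alpha$ with $\varepsilon_a(\alpha)=-1$. A group of type $E_7$ is split exactly when this index is $70$. By \eqref{eqn roots}, the index is $32+38=70$ if the signature is $0$, and $24+30=54$ if the signature is $4$.
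\end{proof}

\section{Whitehead groups of isotropic groups of type \texorpdfstring{$E_8$}{E8}}
\label{section E8}

In this section, we apply Theorem \ref{theorem E7} to the anisotropic kernels of groups of type $E_8$. Let $G_0$ be the split group of type $E_8$, and let $L$ be a standard Levi subgroup. The map $H^1(k,L)\to H^1(k,G_0)$ is injective, and its image consists of the forms of $G_0$ having a parabolic subgroup of the corresponding type. The derived group $L'$ is simply connected and $L/L'$ is a split torus, so $H^1(k,L')\to H^1(k,L)$ is surjective. In particular, the semisimple anisotropic kernel of a group of type $E_8$ is the twist of a split simply connected group by a torsor under that group.

\begin{theorem}
\label{theorem E8}
Let $G$ be an isotropic group of type $E_8$ over $k$. Then $G$ is split or has Tits index $E_{8,4}^{28}$ or $E_{8,2}^{66}$. Moreover, $W(F,G)=1$ for every field extension $F/k$.
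\end{theorem}
\begin{proof}
Suppose that $G$ is not split. By \cite{Tits-classification}, its index is one of
\[
E_{8,1}^{133},\quad E_{8,1}^{91},\quad E_{8,2}^{78},\quad E_{8,2}^{66},\quad E_{8,4}^{28},
\]
with anisotropic kernel of type $E_7$, $D_7$, $E_6$, $D_6$ and $D_4$ respectively. By \ref{fact Serre}, the space $X$ is not empty and the kernel splits over $K$. Type $E_7$ is excluded by Theorem \ref{theorem E7}. Types $D_7$ and $E_6$ are excluded by Lemma \ref{lemma torus}, since $w_0\ne-1$ for these root systems. This proves the first assertion.

The anisotropic kernel can only shrink under field extension, so $G_F$ is again split or of index $E_{8,4}^{28}$ or $E_{8,2}^{66}$. In the last case, $W(F,G)=1$ is the main theorem of \cite{PTW}, which holds over an arbitrary field. In the other two cases, we use the theorem of Prasad and Raghunathan \cite{Prasad-Raghunathan} that $W(F,G)$ is generated by the images of the Whitehead groups of the isotropic simple factors of relative rank one attached to the simple relative roots. Here these factors are $\mathrm{SL}_2$ and spinor groups of isotropic $10$-dimensional quadratic forms, whose Whitehead groups are trivial (see \cite{Gille-KT}).
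\end{proof}

\begin{corollary}
\label{cor simple}
If $G$ is an isotropic group of type $E_8$ over $k$, then $G(k)$ is a simple group, and $G$ is retract rational and $\A^1$-connected.
\end{corollary}
\begin{proof}
The center of $G$ is trivial, so $G(k)=G(k)^+$ is simple by Tits' simplicity theorem \cite{Tits-simple}. Triviality of $W(F,G)$ for all $F/k$ is equivalent to retract rationality by \cite[Th\'eor\`eme 5.9]{Gille-KT}. It also implies that the group $G(F)/R$ of $R$-equivalence classes is trivial for all $F$. For a semisimple, simply connected group over a perfect field, $\pi_0^{\A^1}(G)$ is a birational sheaf whose sections over a field $F$ are $G(F)/R$ \cite{BHS}. This sheaf is therefore trivial.
\end{proof}

The same argument lists all the groups to which Theorem \ref{theorem E8} applies.

\begin{corollary}
\label{cor classification E8}
The map $G\mapsto C_G$ is a bijection from the set of isomorphism classes of isotropic $k$-groups of type $E_8$ to the set of clopen subsets of $X$. The relative rank of $G$ is $8$ if $C_G$ is empty, $4$ if $C_G$ is basic and not empty, and $2$ otherwise.
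\end{corollary}
\begin{proof}
By Theorem \ref{theorem E8}, every such $G$ comes from $H^1(k,L)$, where $L$ is the Levi subgroup of type $E_7$. The center of $L$ is $\mathbb G_m$. By Hilbert's Theorem 90 and the discussion at the beginning of this section, $H^1(k,L)$ is in bijection with the set of isomorphism classes of simply connected groups of type $E_7$ with trivial Tits algebras. This correspondence commutes with field extensions and matches the split groups. The first assertion now follows from Corollary \ref{cor classification E7}.

The groups of index $E_{8,4}^{28}$ correspond to the anisotropic $3$-fold Pfister forms, and such a group splits over an extension exactly when its Pfister form does \cite{Tits-classification}. Hence $C_G$ is basic for these groups. By Lemma \ref{lemma stability}, every nonempty basic set arises in this way. The statement on the rank follows from the first assertion and Theorem \ref{theorem E8}.
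\end{proof}

\begin{remark}
\label{remark example}
Let $k=\R(x,y)$ and $C=X\setminus H(x,y)$. The four orderings induced from $\R((x))((y))$ form a fan, and exactly three of them lie in $C$. An element that is positive at three entries of a fan is positive at the fourth, so $C$ is not basic. The corresponding group of type $E_8$ has relative rank $2$ over $k$, and rank $4$ or $8$ over every real closure of $k$. The bound on the rank in Theorem \ref{theorem intro main} is therefore sharp.
\end{remark}

\end{document}
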